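# Growth of coamenable, normal and confined subgroups of Zariski dense discrete groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let Γ be any Zariski dense discrete subgroup of a semisimple real algebraic group. We prove that every coamenable subgroup of Γ, normal or not, has the same Riemannian critical exponent as Γ. This answers a question of Dey, Oh and Tsouvalas. For normal subgroups with amenable quotient, we determine the growth indicator in every direction. For Zariski dense normal subgroups, and for confined subgroups when the ambient group is simple, we prove that the Poincaré series of Γ converges at twice the exponent of the subgroup. The lower bound of one half is therefore strict when Γ is of divergence type. We show that it can be attained otherwise.

## 1. Introduction

Let $G$ be the group of real points of a connected semisimple real algebraic group, or its identity component. We assume $G$ noncompact. Fix a Cartan decomposition $G=K\exp(\mathfrak a^+)K$, with $\mathfrak a^+$ closed, and let $\kappa:G\to\mathfrak a^+$ be the Cartan projection. Thus $\|\kappa(g)\|=d(o,go)$ in $G/K$.

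The opposition involution $\iota$ is the linear isometry of $\mathfrak a$ with $\kappa(g^{-1})=\iota\kappa(g)$. For $\varphi\in\mathfrak a^*$ put $\bar\varphi=\frac12(\varphi+\varphi\circ\iota)$, and call $\varphi$ *symmetric* if $\varphi=\bar\varphi$.

Let $\Lambda<G$ be discrete. Its *limit cone* $\mathcal L_\Lambda$ is the asymptotic cone of $\kappa(\Lambda)$. Its *Riemannian exponent* $\delta(\Lambda)$ is the abscissa of convergence of $\sum_{\gamma\in\Lambda}e^{-s\|\kappa(\gamma)\|}$. For $\chi\in\operatorname{Hom}(\Lambda,\mathbb R)$ and $v\ne0$ put
$$
\psi_{\Lambda,\chi}(v)=\|v\|\,\inf_{\mathcal C\ni v}\ \inf\Big\{s\in\mathbb R:\sum_{\gamma\in\Lambda,\ \kappa(\gamma)\in\mathcal C}e^{\chi(\gamma)-s\|\kappa(\gamma)\|}<\infty\Big\},
$$
where $\mathcal C$ ranges over open cones of $\mathfrak a$, and put $\psi_{\Lambda,\chi}(0)=0$. Then $\psi_\Lambda=\psi_{\Lambda,0}$ is Quint's *growth indicator*.

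Throughout, **Γ is a Zariski dense discrete subgroup of $G$**. It need not be finitely generated. A form $\varphi$ is *positive* if it is positive on $\mathcal L_\Gamma\setminus\{0\}$. For such $\varphi$ and $\Lambda<\Gamma$, let $\delta_{\varphi,\chi}(\Lambda)$ be the abscissa of convergence of $\sum_{\gamma\in\Lambda}e^{\chi(\gamma)-s\varphi(\kappa(\gamma))}$, and let $\delta_\varphi=\delta_{\varphi,0}$.

A subgroup $H<\Gamma$ is *coamenable* if $\ell^\infty(\Gamma/H)$ has a Γ-invariant mean. It is *confined* if some finite subset of $\Gamma\setminus\{e\}$ meets every Γ-conjugate of $H$.

### Previous results

In negative curvature, a non-elementary normal subgroup $N\lhd\Gamma$ satisfies $\delta(N)\ge\frac12\delta(\Gamma)$ (Falk–Stratmann [FS], Roblin [R]). Roblin also proved that the inequality is strict if Γ is of divergence type, and that $\delta(N)=\delta(\Gamma)$ if $\Gamma/N$ is amenable. Non-normal coamenable subgroups of groups acting on hyperbolic spaces are treated in [CDST].

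For actions with a contracting element, strictness is known for normal subgroups under divergence [C, Y], and for confined subgroups under purely exponential growth [CGYZ]. A growth–cogrowth inequality is proved in [C, CGYZ]. Higher rank symmetric spaces have no contracting elements.

In higher rank, Glorieux and Tapie [GT] asserted three things for Zariski dense $N\lhd\Gamma$ and positive $\varphi$: that $\mathcal L_N=\mathcal L_\Gamma$, that $\delta_\varphi(N)\ge\frac12\delta_\varphi(\Gamma)$, and that $\delta_\varphi(N)=\delta_\varphi(\Gamma)$ when $\Gamma/N$ is amenable. These statements need correction. Dey, Oh and Tsouvalas [DOT] gave examples with $\Gamma/N\cong\mathbb Z$ and $\mathcal L_N\ne\mathcal L_\Gamma$.

The best positive results I know are the following.

* Let Γ be **Borel–Anosov** and $N$ **normal** and coamenable. Then $\delta_\varphi(N)\ge\delta_{\bar\varphi}(\Gamma)$, the growth indicators agree at $\iota$-fixed vectors, and $\delta(N)=\delta(\Gamma)$ [DOT]. The method extends to relatively Morse groups. Whether $\delta(N)=\delta(\Gamma)$ for arbitrary Zariski dense discrete Γ is stated there as an open problem.
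* Tsouvalas's appendix to [DOT] proves the non-strict bound $\delta(N)\ge\frac12\delta(\Gamma)$ for normal subgroups, together with a cone-localized form. For Borel–Anosov subgroups of $\mathrm{SL}_d(\mathbb R)$, Gongopadhyay and Mondal [GM] also obtain the non-strict half bound and the amenable equality for symmetric $\varphi$.

### New results

**Theorem A.** *Let $H<\Gamma$ be coamenable, and let $H_0=\bigcap_{\gamma\in\Gamma}\gamma H\gamma^{-1}$.*

1. *For all $v\in\mathfrak a^+$ we have $\psi_H(v+\iota v)\ge2\psi_\Gamma(v)$. In particular $\psi_H(v)=\psi_\Gamma(v)$ when $\iota v=v$. Moreover $\delta_\varphi(H)\ge\delta_{\bar\varphi}(\Gamma)$ for positive $\varphi$, and*
$$\delta(H)=\delta(\Gamma).$$
2. *We have*
$$\psi_{H_0[\Gamma,\Gamma]}\ \le\inf_{\chi\in\operatorname{Hom}(\Gamma/H_0,\mathbb R)}\psi_{\Gamma,\chi}\ \le\ \psi_H .$$
*In particular, if $\operatorname{Hom}(\Gamma/H_0,\mathbb R)=0$, then $\psi_H=\psi_\Gamma$ and $\mathcal L_H=\mathcal L_\Gamma$.*
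3. *If $H=N$ is normal, then for every positive $\varphi$,*
$$
\psi_N=\psi_{N[\Gamma,\Gamma]}=\inf_{\chi\in\operatorname{Hom}(\Gamma/N,\mathbb R)}\psi_{\Gamma,\chi},
\qquad
\delta_\varphi(N)=\min_{\chi\in\operatorname{Hom}(\Gamma/N,\mathbb R)}\delta_{\varphi,\chi}(\Gamma).
$$

Part 1 solves the problem of [DOT] and also removes normality. Part 3 replaces their inequality by an exact formula, valid in the non-symmetric directions too. It is analogous to the theorem of Dougall and Sharp [DS] on amenable extensions of subshifts of finite type.

Call $H<\Gamma$ *uniformly Zariski dense* if there are finitely many Zariski dense subgroups $\Lambda_1,\dots,\Lambda_k$ such that every Γ-conjugate of $H$ contains one of them. Zariski dense normal subgroups have this property. So do all confined subgroups when $G$ is simple with trivial centre (Proposition 5.2).

**Theorem B.** *Let $H<\Gamma$ be uniformly Zariski dense.*

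1. *For every $\varphi\in\mathfrak a^*$ with $\varphi\ge\psi_H$,*
$$\sum_{\gamma\in\Gamma}e^{-2\bar\varphi(\kappa(\gamma))}<\infty .$$
*Hence $\psi_H(v+\iota v)\ge\psi_\Gamma(v)$, and $\delta_\varphi(H)\ge\frac12\delta_{\bar\varphi}(\Gamma)$ for positive $\varphi$. The last inequality is strict if the $\bar\varphi$-Poincaré series of Γ diverges at its critical exponent.*
2. *We have $\sum_{\gamma\in\Gamma}e^{-2\delta(H)\|\kappa(\gamma)\|}<\infty$. Hence $\delta(H)>\frac12\delta(\Gamma)$ if the Riemannian Poincaré series of Γ diverges at $\delta(\Gamma)$.*
3. *Let $\delta(H\backslash\Gamma)$ be the upper exponential growth rate in $R$ of the number of cosets $H\gamma$ meeting $\{\|\kappa\|\le R\}$. Then*
$$\delta(H)+\tfrac12\delta(H\backslash\Gamma)\ge\delta(\Gamma).$$
*The same holds with any positive symmetric form in place of the norm.*

I do not claim the non-strict half bounds for normal subgroups as new. The new points are convergence at the endpoint, strictness, the extension to confined subgroups, and part 3 in higher rank.

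The last two results show that the hypotheses above are needed.

**Theorem C.** *Let $G$ be simple, and let $\varphi$ be symmetric and positive on $\mathfrak a^+\setminus\{0\}$. There are Zariski dense discrete groups $N\lhd\Gamma<G$ with $\delta_\varphi(N)=\frac12\delta_\varphi(\Gamma)$.*

For closed hyperbolic surfaces the ratio $\frac12$ is approached but not attained [BMT]. I know of no earlier example attaining it, even in rank one.

**Proposition D.** *Let $G$ be simple with $\iota\neq\mathrm{id}$. Let $Q$ be a finitely generated group with infinite abelianization, and let $\varepsilon>0$. There are Zariski dense discrete groups $N\lhd\Gamma<G$ with $\Gamma/N\cong Q$, and a positive $\varphi$, such that $\delta_\varphi(N)\le\varepsilon\,\delta_\varphi(\Gamma)$.*

So the unsymmetrized half bound of [GT] fails with any positive constant in place of $\frac12$. Together with Theorem A, this also shows the following for such $G$ and finitely generated amenable $Q$: the conclusions of [GT] hold for all pairs with quotient $Q$ if and only if $Q$ has finite abelianization.

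**Methods.** Lemmas 3.1 and 3.2 are variants of the Abels–Margulis–Soifer lemma [AMS] and of Quint's generic product [Q]. Averaging by an invariant mean goes back to Roblin. Averaging a logarithmic distortion to obtain a character, combined with a convolution inequality over cosets, is the strategy of [DOT].

There are two new ingredients. For Theorem A, we replace hyperbolicity by a connecting element that works with probability $1-\varepsilon$, and we show that the failures cost only $O(\varepsilon)$ in the exponent. For Theorem B, we prove a higher rank form of the uniqueness of cyclic reduction in a free group.

## 2. Standard facts

We use the following facts from [B] and [BQ, Chapter 6]. First,
$$
\|\kappa(gh)-\kappa(h)\|\le\|\kappa(g)\|,\qquad \|\kappa(gh)-\kappa(g)\|\le\|\kappa(h)\|. \tag{2.1}
$$

Let $r=\dim\mathfrak a$. There are irreducible representations $(\rho_i,V_i)$, $1\le i\le r$, whose highest restricted weights $\omega_i$ are positive multiples of the fundamental weights, and whose highest weight spaces are lines $\mathbb Rv_i$. The common stabilizer of these lines is the minimal parabolic subgroup.

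Choose inner products such that $\rho_i(K)$ is orthogonal, $\rho_i(\exp\mathfrak a)$ is symmetric, and $\|v_i\|=1$. Then
$$\log\|\rho_i(g)\|=\omega_i(\kappa(g)). \tag{2.2}$$
The $\omega_i$ form a basis of $\mathfrak a^*$, and $\omega=\sum_i\omega_i$ is positive on $\mathfrak a^+\setminus\{0\}$.

Let $\mathcal E$ be the product of the unit spheres of the spaces $\operatorname{End}(V_i)$. It is compact. Write
$$[g]=\big(\rho_i(g)/\|\rho_i(g)\|\big)_i\in\mathcal E.$$
Irreducibility of $\rho_i$ and Zariski connectedness of $G$ give:

**(Z)** For nonzero $S,T\in\operatorname{End}(V_i)$, the set $\{g:S\rho_i(g)T\ne0\}$ is nonempty and Zariski open. A Zariski dense subgroup meets every finite intersection of nonempty Zariski open sets.

For discrete Λ put
$$P_\Lambda(\varphi)=\sum_{\gamma\in\Lambda}e^{-\varphi(\kappa(\gamma))},\qquad D_\Lambda=\{\varphi\in\mathfrak a^*:\varphi\ge\psi_\Lambda\}.$$
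We use two results of Quint [Q].

**(Q1)** If $P_\Lambda(\varphi)<\infty$, then $\varphi\in D_\Lambda$. If $\varphi>\psi_\Lambda$ on $\mathfrak a^+\setminus\{0\}$, then $P_\Lambda(\varphi)<\infty$.

**(Q2)** If Λ is Zariski dense, then $\psi_\Lambda$ is concave and upper semicontinuous. It is nonnegative on $\mathcal L_\Lambda$ and equals $-\infty$ elsewhere. Also $\delta(\Lambda)=\max_{\|v\|=1}\psi_\Lambda(v)$.

Convex duality then gives
$$\psi_\Lambda(v)=\inf_{\varphi\in D_\Lambda}\varphi(v). \tag{2.3}$$
For Zariski dense $\Lambda<\Gamma$ and positive $\varphi$, we also get
$$\delta_\varphi(\Lambda)=\min\{s:s\varphi\in D_\Lambda\}. \tag{2.4}$$

Finally, for $x\in\mathfrak a$ put $\Gamma_x=\{\gamma\in\Gamma:\|\kappa(\gamma)-x\|\le1\}$. This is a finite set.

## 3. Two lemmas on products

Call $(g,f,h)\in G^3$ *$C$-good* if $\|\kappa(gfh)-\kappa(g)-\kappa(h)\|\le C$.

**Lemma 3.1.** *Let $\Lambda<G$ be Zariski dense and let $0<\varepsilon<1$. There are a nonempty finite set $F\subset\Lambda$ and $C>0$ such that, for all $g,h\in G$, the triple $(g,f,h)$ is $C$-good for at least $(1-\varepsilon)|F|$ elements $f\in F$.*

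*Proof.* Let $E_i$ be the linear span of $\rho_i(G)$, and let $D=\sum_i\dim E_i$. Choose $F\subset\Lambda$ with $|F|\ge D/\varepsilon$ such that, for each $i$, any $\dim E_i$ or fewer of the operators $\rho_i(f)$ are linearly independent. This can be done one element at a time, since each step excludes only finitely many proper Zariski closed sets.

Let $S,T\in\mathcal E$. By (Z), $\{Y\in E_i:S_iYT_i=0\}$ is a proper subspace of $E_i$. It therefore contains fewer than $\dim E_i$ of the $\rho_i(f)$. So at least $|F|-D$ elements $f$ satisfy $S_i\rho_i(f)T_i\ne0$ for all $i$.

These norms stay bounded below on a neighbourhood of $(S,T)$. By compactness of $\mathcal E^2$, there is $c>0$ such that, for all $g,h$, at least $|F|-D$ elements $f$ satisfy
$$c\le\frac{\|\rho_i(gfh)\|}{\|\rho_i(g)\|\,\|\rho_i(h)\|}\le\|\rho_i(f)\|\qquad\text{for all }i.$$
Now apply (2.2). ∎

**Lemma 3.2.** *Let $F\subset\Gamma$ be finite and let $C>0$. There is $M$ such that, for every $x\in\mathfrak a$, the map $(\gamma,f,\eta)\mapsto\gamma f\eta$ is at most $M$-to-one on the $C$-good triples in $\Gamma_x\times F\times\Gamma$.*

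*Proof.* Fix $z=ke^{\kappa(z)}k'$ with $k,k'\in K$. Suppose $z=\gamma f\eta$ for such a triple, and put $b=e^{-\kappa(\gamma)}k^{-1}\gamma$. Then $b^{-1}=f\eta\,k'^{-1}e^{\kappa(\gamma)-\kappa(z)}$. By (2.2),
$$
\|\rho_i(b)^{\mathsf T}v_i\|\le1,\qquad
\|\rho_i(b^{-1})v_i\|\le\|\rho_i(f)\|\,e^{\omega_i(\kappa(\eta)+\kappa(\gamma)-\kappa(z))}\le C_1,
$$
where $C_1$ depends only on $F$ and $C$.

We claim that these bounds confine $b$ to a compact set. Write the Iwasawa decomposition $b=ue^tk''$, where $u$ lies in the unipotent radical of the minimal parabolic subgroup and so fixes each $v_i$. Then
$$
\|\rho_i(b^{-1})v_i\|=e^{-\omega_i(t)},\qquad
\|\rho_i(b)^{\mathsf T}v_i\|=\|\rho_i(e^t)\rho_i(u)^{\mathsf T}v_i\|\ge e^{\omega_i(t)}.
$$
The last inequality follows by pairing with $v_i$. Hence $t$ is bounded, and then so is each $\rho_i(u)^{\mathsf T}v_i$.

The map $u\mapsto(\rho_i(u)^{\mathsf T}v_i)_i$ is an orbit map of the opposite unipotent group. It is injective, because that group meets the minimal parabolic subgroup trivially. It is then proper, because orbits of unipotent groups in linear representations are closed. So $u$ is bounded, which proves the claim.

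Since $\|\kappa(\gamma)-x\|\le1$, we get $\gamma\in ke^x\Omega$, where the compact set Ω depends only on $F$ and $C$. There are at most $|\Gamma\cap\Omega^{-1}\Omega|$ such $\gamma$. Finally, $\gamma$, $f$ and $z$ determine $\eta$. ∎

## 4. Coamenable subgroups

In this section $H<\Gamma$ is coamenable, and $\mathsf m$ is an invariant mean on $Y=\Gamma/H$.

**Lemma 4.1.** *The conclusions of (Q2), (2.3) and (2.4) hold for $H$.*

*Proof.* Dividing $G$ by its compact factors does not change Cartan projections, and the quotient map has finite kernel on Γ. So we may assume that $G$ has no compact factors. We show that $H$ is then Zariski dense.

Suppose not. By Chevalley's theorem, in some representation of $G$ there is a line preserved by $H$ but not by $G$. Projecting to a suitable summand, we find a nontrivial irreducible representation $W$ and an $H$-fixed point $\xi\in\mathbb P(W)$. The image of $\mathsf m$ under $\gamma H\mapsto\gamma\xi$ is a Γ-invariant probability measure on $\mathbb P(W)$.

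By Furstenberg's lemma [Z, §3.2], either a finite index subgroup of Γ preserves a proper nonzero subspace of $W$, or Γ has relatively compact image in $\mathrm{PGL}(W)$. The first case contradicts Zariski density. In the second case Γ preserves an inner product on $W$, hence so does $G$. This is impossible, since $G$ has no compact factors. ∎

**Proposition 4.2.** *For every $\varphi\in D_H$ there is $\chi\in\operatorname{Hom}(\Gamma/H_0,\mathbb R)$ such that*
$$\sum_{\gamma\in\Gamma}e^{\chi(\gamma)-\varphi(\kappa(\gamma))-\tau\|\kappa(\gamma)\|}<\infty\qquad\text{for all }\tau>0. \tag{4.1}$$

*Proof.* In Steps 1–3 we assume $P_H(\varphi)<\infty$. Fix $L\ge\|\varphi\|$ and write $w=e^{-\varphi\circ\kappa}$.

*Step 1: the character.* For a coset $y\in Y$ put $\Theta(y)=\sum_{\eta\in y}w(\eta)$. By (2.1), this is finite and positive, and
$$\beta(\gamma,y):=\log\frac{\Theta(y)}{\Theta(\gamma y)}\qquad\text{satisfies}\qquad|\beta(\gamma,y)|\le L\|\kappa(\gamma)\|.$$
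We have $\beta(\gamma\gamma',y)=\beta(\gamma,\gamma'y)+\beta(\gamma',y)$. By invariance of $\mathsf m$, the function
$$\chi(\gamma)=\mathsf m\big(\beta(\gamma,\cdot)\big)$$
is a homomorphism. It vanishes on $H_0$, which acts trivially on $Y$. It also satisfies $|\chi(\gamma)|\le L\|\kappa(\gamma)\|$.

*Step 2: a convolution inequality.* Fix $0<\varepsilon\le\frac12$. Take $F\subset\Gamma$ and $C$ from Lemma 3.1, and $M$ from Lemma 3.2. Put $R=\max_{f\in F}\|\kappa(f)\|$. None of these depends on $\varphi$. Define
$$
p_\gamma(f,y)=\frac1{\Theta(y)}\sum_{\substack{\eta\in y\\(\gamma,f,\eta)\ C\text{-good}}}w(\eta)\ \in[0,1].
$$
For a bounded function $\Phi$ on $F\times Y$, write $\mathbb E\Phi=|F|^{-1}\sum_f\mathsf m(\Phi(f,\cdot))$. Lemma 3.1 gives $|F|^{-1}\sum_fp_\gamma(f,y)\ge1-\varepsilon$ for every $y$. Hence
$$\mathbb Ep_\gamma\ge1-\varepsilon. \tag{4.2}$$

Fix $x\in\mathfrak a$ and $y\in Y$. Good triples satisfy $w(\gamma)w(\eta)\le e^{LC}w(\gamma f\eta)$. Sum this over the good triples with $\gamma\in\Gamma_x$, $f\in F$ and $\gamma f\eta\in y$. By Lemma 3.2,
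$$
\sum_{\gamma\in\Gamma_x}\sum_{f\in F}w(\gamma)\,p_\gamma\big(f,(\gamma f)^{-1}y\big)\,\frac{\Theta((\gamma f)^{-1}y)}{\Theta(y)}\le Me^{LC}.
$$
The left side is a finite sum of bounded functions of $y$. Apply $\mathsf m$, and in each term use invariance to replace $y$ by $\gamma fy$. With $X_\gamma(f,y)=\beta(\gamma f,y)$, we obtain
$$\sum_{\gamma\in\Gamma_x}w(\gamma)\,\mathbb E\big[p_\gamma e^{X_\gamma}\big]\le Me^{LC}. \tag{4.3}$$

*Step 3: the cost of the bad triples.* Fix $\gamma\in\Gamma_x$ and drop it from the subscripts. Put $B=L(\|x\|+1+R)$. Then
$$|X|\le B,\qquad \mathbb EX=\chi(\gamma)+|F|^{-1}\sum_f\chi(f)\ge\chi(\gamma)-LR.$$
Let $\xi=\mathbb E[pX]/\mathbb Ep$. By (4.2),
$$
\xi-\mathbb EX=-\frac{\mathbb E[(1-p)(X-\mathbb EX)]}{\mathbb Ep}\ge-4\varepsilon B.
$$
Multiply the inequality $e^X\ge e^\xi(1+X-\xi)$ by $p$ and apply $\mathbb E$. This gives
$$\mathbb E[pe^X]\ge e^\xi\,\mathbb Ep\ge\tfrac12e^{\chi(\gamma)-LR-4\varepsilon B}.$$
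Substituting in (4.3), we get
$$
\sum_{\gamma\in\Gamma_x}e^{\chi(\gamma)-\varphi(\kappa(\gamma))}\le C(\varepsilon,L)\,e^{4\varepsilon L\|x\|}\qquad(x\in\mathfrak a,\ 0<\varepsilon\le\tfrac12). \tag{4.4}
$$
Here $\chi$ does not depend on $\varepsilon$, and the constant depends on $\varphi$ only through $L$.

*Step 4: general $\varphi\in D_H$.* By (Q1), the forms $\varphi_j=\varphi+\omega/j$ satisfy $P_H(\varphi_j)<\infty$. Apply Steps 1–3 to them with $L=\|\varphi\|+\|\omega\|$. The resulting characters satisfy $|\chi_j(\gamma)|\le L\|\kappa(\gamma)\|$. Since Γ is countable, a subsequence converges pointwise to a character $\chi$ of $\Gamma/H_0$.

Each $\Gamma_x$ is finite, so (4.4) holds for $(\varphi,\chi)$. Given $\tau>0$, choose $\varepsilon$ with $4\varepsilon L<\tau$. Multiply (4.4) by $e^{-\tau\|x\|}$ and sum over $x$ in a $1$-dense lattice of $\mathfrak a$. This gives (4.1). ∎

**Proof of Theorem A.** Let $\varphi\in D_H$ and take $\chi$ from Proposition 4.2.

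(1) Substituting $\gamma^{-1}$ for $\gamma$ shows that (4.1) also holds for the pair $(\varphi\circ\iota,-\chi)$. By Cauchy–Schwarz,
$$\sum_{\gamma\in\Gamma}e^{-\bar\varphi(\kappa(\gamma))-\tau\|\kappa(\gamma)\|}<\infty\qquad(\tau>0).$$
Thus $\varphi\in D_H$ implies $\bar\varphi\in D_\Gamma$. By (2.4), this proves the inequality between directional exponents.

It also says that $2\psi_\Gamma(v)\le\varphi(v+\iota v)$ for all $\varphi\in D_H$. By (2.3), $2\psi_\Gamma(v)\le\psi_H(v+\iota v)$. Since $\psi_H\le\psi_\Gamma$, the two functions agree at $\iota$-fixed vectors.

Choose a unit vector $v$ with $\psi_\Gamma(v)=\delta(\Gamma)$, and put $u=\frac12(v+\iota v)$. Then $\|u\|\le1$, so
$$\delta(\Gamma)\le\psi_H(u)\le\delta(H)\|u\|\le\delta(H)\le\delta(\Gamma).$$

(2) Restricting (4.1) to thin cones gives $\psi_{\Gamma,\chi}\le\varphi$. Taking the infimum over $\varphi\in D_H$ gives the second inequality. The first holds because every character of $\Gamma/H_0$ vanishes on $H_0[\Gamma,\Gamma]$. The statement on limit cones follows from (Q2).

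(3) Now $H_0=N$ and $\psi_N\le\psi_{N[\Gamma,\Gamma]}$, so the inequalities in (2) are equalities.

Let $\varphi$ be positive. Restricting the twisted series to $N$ gives $\delta_\varphi(N)\le\delta_{\varphi,\chi}(\Gamma)$ for every character $\chi$ of $\Gamma/N$. Conversely, apply Proposition 4.2 to $\delta_\varphi(N)\varphi\in D_N$. By positivity, there is $c>0$ with $\varphi(\kappa(\gamma))\ge c\|\kappa(\gamma)\|$ for all but finitely many $\gamma\in\Gamma$. So (4.1) gives $\delta_{\varphi,\chi}(\Gamma)\le\delta_\varphi(N)$ for the resulting $\chi$. ∎

## 5. The half bound at the endpoint

In a free group, every nontrivial element is uniquely a reduced product $ghg^{-1}$ with $h$ cyclically reduced. We prove a coarse version of this in $G$.

We first recall some standard facts [B, BQ]. An endomorphism is *proximal* if it has a unique eigenvalue of maximal modulus and this eigenvalue is simple. Proximality is an open condition, and the spectral projector onto the dominant eigenline varies continuously. An element $z\in G$ is *loxodromic* if every $\rho_i(z)$ is proximal. Every Zariski dense subgroup contains loxodromic elements.

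Put $Z=Z_K(\mathfrak a)\exp\mathfrak a$. A loxodromic element can be written $z=ume^tu^{-1}$, with $m\in Z_K(\mathfrak a)$ and $t\in\operatorname{int}\mathfrak a^+$. The coset $\operatorname{Fl}(z)=uZ$ is unique, and $\operatorname{Fl}(gzg^{-1})=g\operatorname{Fl}(z)$.

The dominant projector of $\rho_i(z)$ is $\rho_i(u)\pi_i\rho_i(u)^{-1}$, where $\pi_i$ is the orthogonal projection onto $\mathbb Rv_i$. These projectors record the attracting and repelling flags of $z$. They define a topological embedding of $G/Z$ in $\prod_i\operatorname{End}(V_i)$.

For each loxodromic $z$, fix a point $q(z)\in\operatorname{Fl}(z)$ minimizing the proper function $\omega\circ\kappa$.

**Lemma 5.1.** *Let $\Lambda<G$ be Zariski dense. There are a finite set $F\subset\Lambda$, a compact set $\Omega\subset G$ and $C>0$ with the following property. For all $g,h\in G$ there exist $f_1,f_2\in F$ such that $z=gf_1hf_2g^{-1}$ is loxodromic and*
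$$\|\kappa(z)-\kappa(g)-\kappa(h)-\kappa(g^{-1})\|\le C,\qquad g^{-1}q(z)\in\Omega.$$

*Proof.* By compactness of $\mathcal E^3$, it suffices to treat those $g,h$ for which $([g],[h],[g^{-1}])$ lies in a small neighbourhood of a given point $(S,T,S')$. Let $\mathcal W\subset K$ be a finite set of representatives of the Weyl group.

Conjugate a loxodromic element of Λ by a suitable element of Λ. By (Z), we obtain a loxodromic $a\in\Lambda$, with $\operatorname{Fl}(a)=uZ$, such that
$$S_i\rho_i(u\sigma)v_i\ne0,\qquad\pi_i\rho_i(u)^{-1}S_i'\ne0\qquad(1\le i\le r,\ \sigma\in\mathcal W).$$
Let $\Pi_i$ and $\lambda_i$ be the dominant projector and eigenvalue of $\rho_i(a)$. Since $\Pi_i$ has rank one, $S_i\Pi_iS_i'\ne0$. Choose a compact neighbourhood $\Omega_0$ of $u$ such that $S_i\rho_i(u'\sigma)v_i\ne0$ for all $u'\in\Omega_0$ and all $i,\sigma$.

Applying (Z) twice, choose $e_1,e_2\in\Lambda$ such that
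$$\Pi_i\rho_i(e_1)T_i\rho_i(e_2)\Pi_i=c_i\Pi_i\qquad\text{with }c_i\ne0\text{ for all }i.$$
Then
$$\lambda_i^{-2n}\rho_i(a^ne_1)\,T_i\,\rho_i(e_2a^n)\longrightarrow c_i\Pi_i.$$
Put $f_1=a^ne_1$ and $f_2=e_2a^n$ for a large fixed $n$. The operators $Y_i=\rho_i(f_1)T_i\rho_i(f_2)$ are proximal and satisfy $S_iY_iS_i'\neq0$. Their dominant projectors are as close to $\Pi_i$ as we wish.

These are open conditions. So there is $c>0$ such that the following hold whenever $([g],[h],[g^{-1}])$ is close enough to $(S,T,S')$:

* (a) $f_1hf_2$ is loxodromic, and $\operatorname{Fl}(f_1hf_2)=u'Z$ for some $u'\in\Omega_0$;
* (b) $\|\rho_i(z)\|\ge c\,\|\rho_i(g)\|\,\|\rho_i(h)\|\,\|\rho_i(g^{-1})\|$ for all $i$;
* (c) $\|\rho_i(gu'\sigma)v_i\|\ge c\,\|\rho_i(g)\|$ for all $i$ and all $\sigma\in\mathcal W$.

The estimate on $\kappa(z)$ follows from (b), submultiplicativity and (2.2).

By (a), $q(z)=gu'e^tm$ with $t\in\mathfrak a$ and $m\in Z_K(\mathfrak a)$. Write $t=\operatorname{Ad}(\sigma)t^+$ with $t^+\in\mathfrak a^+$ and $\sigma\in\mathcal W$. By (c),
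$$\|\rho_i(q(z))\|\ge\|\rho_i(gu'\sigma e^{t^+})v_i\|\ge c\,e^{\omega_i(t^+)}\|\rho_i(g)\|.$$
Take logarithms, sum over $i$, and use the minimality of $q(z)$:
$$\omega(\kappa(g))+\omega(t^+)+r\log c\le\omega(\kappa(q(z)))\le\omega(\kappa(gu'))\le\omega(\kappa(g))+\omega(\kappa(u')).$$
Hence $t$ is bounded, and $g^{-1}q(z)=u'e^tm$ lies in a fixed compact set. ∎

**Proof of Theorem B.** (1) Apply Lemma 5.1 to each of $\Lambda_1,\dots,\Lambda_k$. Let $F$ and Ω be the unions of the resulting sets, and let $C$ be the largest constant. Put $M=|F|^2\,|\Gamma\cap\Omega\Omega^{-1}|$.

Let $H'$ be a Γ-conjugate of $H$. Consider pairs $(\gamma,\eta)$ with $\gamma\in\Gamma$ and $\eta\in\gamma^{-1}H'\gamma$. For each pair, choose $\Lambda_j\subset\gamma^{-1}H'\gamma$ and take $f_1,f_2\in\Lambda_j$ from the lemma. Then
$$z=\gamma f_1\eta f_2\gamma^{-1}\in H'.$$
Since $\gamma\in q(z)\Omega^{-1}$, the map $(\gamma,\eta)\mapsto z$ is at most $M$-to-one. Therefore
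$$
\sum_{\gamma\in\Gamma}e^{-2\bar\varphi(\kappa(\gamma))}\,P_{\gamma^{-1}H'\gamma}(\varphi)\le Me^{C\|\varphi\|}P_{H'}(\varphi). \tag{5.1}
$$

Suppose first that $P_H(\varphi)<\infty$. Let $I$ be the infimum of $P_{H'}(\varphi)$ over all conjugates $H'$. Then $1\le I<\infty$. The left side of (5.1) is at least $I\,P_\Gamma(2\bar\varphi)$. Taking the infimum over $H'$ on the right and dividing by $I$, we get
$$P_\Gamma(2\bar\varphi)\le Me^{C\|\varphi\|}. \tag{5.2}$$
For general $\varphi\in D_H$, apply (5.2) to $\varphi+\omega/j$ and let $j\to\infty$. By monotone convergence, (5.2) holds for $\varphi$.

By (Q1), $\psi_\Gamma(v)\le\varphi(v+\iota v)$ for all $\varphi\in D_H$. So (2.3) gives $\psi_\Gamma(v)\le\psi_H(v+\iota v)$.

For positive $\varphi$, apply (5.2) to $\delta_\varphi(H)\varphi$. It shows that the $\bar\varphi$-Poincaré series of Γ converges at $s=2\delta_\varphi(H)$. This gives the inequality, and its strictness in the divergent case.

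(2) The concave homogeneous function $\psi_H$ lies below $\delta(H)\|\cdot\|$. By Hahn–Banach, there is a linear form $\varphi$ with $\psi_H\le\varphi\le\delta(H)\|\cdot\|$. Then $\bar\varphi\le\delta(H)\|\cdot\|$, and (1) applies.

(3) Let $\ell$ be $\|\kappa\|$, or $\varphi\circ\kappa$ with $\varphi$ positive and symmetric. Let $B_R=\{\gamma\in\Gamma:\ell(\gamma)\le R\}$, and let $n(R)$ be the number of cosets $H\gamma$ meeting $B_R$. The set $B_R$ is covered by $O(R^r)$ sets $\Gamma_x$. So some $A=B_R\cap\Gamma_x$ has $|A|\ge cR^{-r}|B_R|$.

By Cauchy–Schwarz, at least $|A|^2/n(R)$ pairs $(\gamma,\gamma')\in A^2$ satisfy $H\gamma=H\gamma'$. Apply Lemma 3.1 to each $\Lambda_j$. For each such pair we obtain $f\in\gamma^{-1}H\gamma$, from a fixed finite set, such that $(\gamma,f,\gamma'^{-1})$ is good with a fixed constant. Then
$$\gamma f\gamma'^{-1}=(\gamma f\gamma^{-1})(\gamma\gamma'^{-1})\in H\cap B_{2R+C'}$$
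for a fixed $C'$. By Lemma 3.2, $|A|^2\le M'\,n(R)\,|H\cap B_{2R+C'}|$. Taking exponential growth rates finishes the proof. ∎

**Proposition 5.2.** *If $G$ is simple with trivial centre, every confined subgroup $H<\Gamma$ is uniformly Zariski dense.*

*Proof.* Let $\mathcal X\subset\{0,1\}^\Gamma$ be the closure of the conjugacy class of $H$. It is a compact Γ-space consisting of nontrivial subgroups. Let $\mathcal M\subset\mathcal X$ be a minimal nonempty closed invariant subset.

Suppose that $J\mapsto E(J)$ assigns to each subgroup of Γ a subspace of a fixed algebraic representation of $G$. Suppose that it is increasing and Γ-equivariant, and that $E(J)=E(J_0)$ for some finitely generated $J_0<J$. We claim that $E(J)$ is $G$-invariant for $J\in\mathcal M$.

Indeed, $E(J')\supset E(J)$ on the neighbourhood $\{J'\supset J_0\}$ of $J$. So $\dim E$ is lower semicontinuous and invariant, hence constant on $\mathcal M$. Thus $E$ is locally constant on $\mathcal M$ and takes finitely many values there. Each value is preserved by a finite index subgroup of Γ, hence by $G$.

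First let $E(J)$ be the largest of the Lie algebras of the Zariski closures of finitely generated subgroups of $J$. For $J\in\mathcal M$ it is an ideal of $\mathfrak g$. So either $J$ contains a finitely generated Zariski dense subgroup, or $J$ is locally finite.

To exclude the second case, let $E(J)$ be the span of the spaces $(g-1)\operatorname{Sym}^2\mathfrak g$ for $g\in J$. Its annihilator is the space of $J$-invariant symmetric bilinear forms on $\mathfrak g$, which is therefore $G$-invariant. If $J$ is locally finite, then $J_0$ is finite, so this space contains an inner product. Then $J$ preserves all $G$-translates of that inner product, and so lies in a compact normal subgroup of $G$. This forces $J=\{e\}$, a contradiction.

The set of $J\in\mathcal X$ containing a finitely generated Zariski dense subgroup is open and invariant, and it contains every minimal subset. Its complement is therefore empty. By compactness, finitely many such subgroups suffice. ∎

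## 6. Examples

Let $G$ be simple. An infinite normal subgroup of a Zariski dense subgroup is then Zariski dense.

We use Benoist's Schottky groups [B]. Fix $v\in\operatorname{int}\mathfrak a^+$ and $g_1,\dots,g_k\in G$ in general position, with $k\ge2$. For large $t$, let $s_j$ be sufficiently small generic perturbations of $g_je^{tv}g_j^{-1}$. They freely generate a discrete group $\mathbb F$, and $\langle s_1,s_2\rangle$ is Zariski dense. The ping-pong estimate for products of proximal maps gives
$$\big\|\kappa(u)-t\big(n_+(u)\,v+n_-(u)\,\iota v\big)\big\|\le C_0|u|\qquad(u\in\mathbb F). \tag{6.1}$$
Here $|u|$ is the word length, $n_\pm(u)$ count the positive and negative letters of the reduced word, and $C_0$ does not depend on $t$.

In particular $\mathbb F$ is Borel–Anosov for large $t$. Its Cartan projection is therefore coarsely additive along geodesics ([BPS]; see also [DOT, Proposition 4.6]):
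$$\|\kappa(uu')-\kappa(u)-\kappa(u')\|\le C\qquad\text{whenever }|uu'|=|u|+|u'|. \tag{6.2}$$

We also use Haagerup's inequality [H, Lemma 1.5]: convolution by a function $f$ on $\ell^2(\mathbb F)$ has norm at most
$$2\Big(\sum_u|f(u)|^2(1+|u|)^4\Big)^{1/2}.$$

**Proof of Theorem C.** Take $k=4$, and write $b=s_3$, $c=s_4$ and $\ell=\varphi\circ\kappa$. Fix $t$ so large that, by (6.1), $\ell(u)\ge\alpha|u|$ for some $\alpha>0$.

*Step 1: subgroups with strictly increasing exponents.* Put $x_i=s_1^is_2s_1^{-i}$. For $j\ge1$, let $A_j$ be the free group with basis $\{x_i:|i|\le j\}$, and let $d_j=\delta_\varphi(A_j)$. In a product of two words that is reduced in this basis, at most $j$ pairs of letters of $\mathbb F$ cancel. So by (6.2), $\ell$ is additive on such products up to a constant depending on $j$.

Let $\Sigma_n(s)$ be the sum of $e^{-s\ell}$ over the words of length $n$ in this basis. For $s$ near $d_j$ we have $\Sigma_{n+n'}(s)\le C_j\Sigma_n(s)\Sigma_{n'}(s)$. If $C_j\Sigma_n(d_j)<1$ for some $n\ge1$, the same would hold for some $s<d_j$, and $P_{A_j}(s\varphi)$ would be finite. Hence $\Sigma_n(d_j)\ge1/C_j$ for all $n\geq 1$, and $P_{A_j}(d_j\varphi)=\infty$.

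The elements $u_1x_{j+1}\cdots u_nx_{j+1}$ with $u_i\in A_j$ are distinct. So for some $c_j>0$ and all $s$ near $d_j$,
$$P_{A_{j+1}}(s\varphi)\ge\sum_{n\ge1}\big(c_jP_{A_j}(s\varphi)\big)^n.$$
The right side is infinite for $s$ slightly larger than $d_j$. Thus $d_j$ increases strictly to a limit $d\le\delta_\varphi(\mathbb F)<\infty$.

The identity components of the Zariski closures of the $A_j$ eventually stabilize. The limit has positive dimension and is normalized by $s_1$ and $s_2$. Hence $A_j$ is Zariski dense for large $j$.

*Step 2: a subgroup whose series converges quickly at $d$.* Put
$$w=e^{-d\ell/2},\qquad W(u)=(1+|u|)^4w(u)^2.$$
Since $d_j<d$, the sum $S_j=\sum_{u\in A_j}W(u)$ is finite. By (6.2), $W(uu')\le C_1W(u)W(u')$ for reduced products in $\mathbb F$. Also $W(c^n)\le C_2e^{-\theta|n|}$ for some $\theta>0$.

Choose positive integers $m_j$ with
$$m_{j+1}\ge3m_j,\qquad \zeta:=C_1^2C_2\sum_jS_je^{-\theta m_j}<1.$$
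Let $A$ be the group generated by all the $c^{m_j}A_jc^{-m_j}$. It is Zariski dense, and $\delta_\varphi(A)\ge d$.

Each nontrivial element of $A$ is a reduced product
$$c^{m_{j_1}}u_1\,c^{m_{j_2}-m_{j_1}}u_2\cdots u_n\,c^{-m_{j_n}},\qquad u_i\in A_{j_i}\setminus\{e\},\quad j_i\ne j_{i+1}.$$
For $j\neq j'$ we have $|m_j-m_{j'}|\ge\frac12(m_j+m_{j'})$. So this word contains at least $\sum_im_{j_i}$ letters $c^{\pm1}$. Consequently
$$\sum_{u\in A}W(u)\le1+C_2\sum_{n\ge1}\zeta^n<\infty.$$
By Haagerup's inequality, convolution by $w\mathbf 1_A$ has finite norm $B$. In particular $(w\mathbf 1_A)^{*n}(e)\le B^n$ for all $n$.

*Step 3: the normal subgroup.* Let $\Gamma=A*\langle b^m\rangle<\mathbb F$, and let $N$ be the kernel of the retraction $\Gamma\to A$. Both groups are Zariski dense. Every nontrivial element of $N$ is a reduced product
$$a_0\,b^{mp_1}a_1\cdots b^{mp_n}a_n,\qquad n\ge1,\quad p_i\ne0,\quad a_i\in A,\quad a_0a_1\cdots a_n=e.$$
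Put $\epsilon_m=\sum_{p\ne0}w(b^{mp})$, which tends to $0$ as $m\to\infty$. By (6.2), there is $C_3$ independent of $m$ such that
$$
\sum_{u\in N}w(u)\le1+\sum_{n\ge1}(C_3\epsilon_m)^n(w\mathbf 1_A)^{*(n+1)}(e)\le1+B\sum_{n\ge1}(C_3B\epsilon_m)^n.
$$
This is finite for large $m$. Hence $\delta_\varphi(N)\le d/2\le\frac12\delta_\varphi(\Gamma)$. Theorem B gives the reverse inequality. ∎

**Proof of Proposition D.** Choose a surjection $Q\to\mathbb Z$, and generators $q_1,\dots,q_k$ of $Q$ that all map to $1$, with $q_1=q_2$. Choose $v\in\operatorname{int}\mathfrak a^+$ with $\iota v\ne v$. Let $\Gamma=\mathbb F$, and let $N$ be the kernel of the map $s_j\mapsto q_j$. Then $N$ is infinite, and $n_+=n_-$ on $N$.

The vectors $v$ and $\iota v$ are linearly independent. Given $0<\eta<1$, choose $\varphi$ with $\varphi(v)=\eta$ and $\varphi(\iota v)=1$. Take $t$ so large that $C_0\|\varphi\|\le t\eta/2$. Then (6.1) gives three estimates:

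* On Γ we have $\varphi(\kappa(u))\ge t\eta|u|/2$, so $\varphi$ is positive.
* On positive words we have $\varphi(\kappa(u))\le2t\eta|u|$, so $\delta_\varphi(\Gamma)\ge\dfrac{\log k}{2t\eta}$.
* On $N$ we have $\varphi(\kappa(u))\ge t|u|/2$, so $\delta_\varphi(N)\le\dfrac{2\log(2k-1)}t\le\dfrac{4\log k}t$.

Thus $\delta_\varphi(N)\le8\eta\,\delta_\varphi(\Gamma)$, and it suffices to take $\eta\le\varepsilon/8$. ∎
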